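\documentclass[11pt, reqno]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\def\b{\mathbb }
\def\phi{\varphi }
\def\epsilon{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the laws of large numbers for radial random walks on $p\times q$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osler and Voit proved weak and strong laws of large numbers for radial random walks on $p\times q$-matrices as $p$ and the time $n$ tend to infinity. More generally, they treated Bessel random walks on the cone of positive semidefinite matrices whose real index $\mu$ tends to infinity. Their proofs rest on asymptotics of Bessel functions of matrix argument. We prove both laws in full generality without special functions or transforms. The square of the walk is a sum of i.i.d.~matrices plus a martingale, and a dilation of the matrix ball shows that this martingale has $L^2$-norm $O(n/\sqrt\mu)$. The strong law is obtained under much weaker growth conditions. The same dilation estimate leads to a large deviation principle in every rank, and to a short proof of the uniform estimate of R\"osler and Voit for Bessel functions of large index.
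\end{abstract}

\section{Introduction}

Consider a random walk $Z_n=X_1+\ldots+X_n$ on $\b R^p$ with i.i.d.~rotation invariant steps, whose lengths have a fixed law $\nu$ with second moment $\sigma^2<\infty$. How far is the walk from the origin when $n$ and $p$ are both large? To see what to expect, write
\begin{equation}\label{scalar}
\|Z_n\|^2=\sum_{j=1}^n\|X_j\|^2+2\sum_{j=1}^n\langle X_j,Z_{j-1}\rangle .
\end{equation}
The first sum obeys the classical law of large numbers, whatever $p$ is. The second has orthogonal terms and variance $2n(n-1)\sigma^4/p$. Thus $\|Z_n\|/\sqrt n$ is close to $\sigma$. R\"osler and Voit \cite{RV} established weak and strong laws of this kind in two more general settings, by means of harmonic analysis. Our purpose is to show that a computation as simple as (\ref{scalar}) suffices in both settings.

\bigskip
The first setting is of higher rank. Let $\b F$ be $\b R$, $\b C$ or $\b H$, with real dimension $d$. Let $M_{p,q}$ be the space of $p\times q$-matrices over $\b F$ with the norm $\|x\|=(\tr x^*x)^{1/2}$, and let $\Pi_q$ be the cone of positive semidefinite $q\times q$-matrices. The length of a vector is now replaced by the radial part $\phi_p(x):=(x^*x)^{1/2}\in\Pi_q$ of $x\in M_{p,q}$. Given a probability measure $\nu\in M^1(\Pi_q)$ and $p\ge q$, exactly one probability measure $\nu_p$ on $M_{p,q}$ is invariant under left multiplication by the unitary group $U_p$ and satisfies $\phi_p(\nu_p)=\nu$. We write $Z_n^p$ for the sum of $n$ independent random matrices with law $\nu_p$. If $\nu$ has a finite second moment, i.e.~$\int\|s\|^2\,d\nu(s)<\infty$, we put
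$$\sigma^2(\nu):=\int_{\Pi_q}s^2\,d\nu(s)\in\Pi_q .$$

\begin{theorem}\label{LLN-group}
Let $\nu\in M^1(\Pi_q)$ have a finite second moment, and let $p_k\to\infty$. Then $\phi_{p_k}(Z_k^{p_k})/\sqrt k\to\sqrt{\sigma^2(\nu)}$ in probability.
\end{theorem}

\begin{theorem}\label{SLLN-group}
Let $\nu\in M^1(\Pi_q)$ have compact support, and let the dimensions $p_k$ and times $n_k$ satisfy $\sum_k1/p_k<\infty$ and $n_k/\ln k\to\infty$. Then $\phi_{p_k}(Z_{n_k}^{p_k})/\sqrt{n_k}\to\sqrt{\sigma^2(\nu)}$ almost surely.
\end{theorem}

These are Theorems 1.3 and 1.4 of \cite{RV} (we use the numbering of the arXiv version), except that the strong law is proved there under the more restrictive hypotheses
\begin{equation}\label{RVcond}
\frac{p_k}{k^a}\to\infty\ \text{ for all }a\in\b N,\qquad
\frac{p_k}{n_k^2(\ln k)^2}\to\infty,\qquad
\frac{n_k}{(\ln k)^2}\to\infty .
\end{equation}

\bigskip
In the second setting the dimension becomes a real parameter. Put $M_q:=M_{q,q}$, $D_q:=\{v\in M_q: vv^*<I\}$ and $\rho:=d(q-\frac12)+1$, and let $\Delta(x)$ be the product of the eigenvalues of a Hermitian matrix $x$. For $\mu>\rho-1$ consider the probability measure
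\begin{equation}\label{beta}
d\beta_\mu(v):=\frac1{\kappa_\mu}\,\Delta(I-vv^*)^{\mu-\rho}\,dv\quad\text{on }D_q,
\end{equation}
where $\kappa_\mu$ is the normalizing constant. The Bessel convolution of R\"osler \cite{R} is given, for $r,s\in\Pi_q$, by
\begin{equation}\label{convo}
(\delta_r*_\mu\delta_s)(f):=\int_{D_q}f\bigl(\sqrt{r^2+s^2+svr+rv^*s}\,\bigr)\,d\beta_\mu(v).
\end{equation}

\begin{definition}
The Bessel random walk $(S_n^\mu)_{n\ge0}$ with index $\mu$ and law $\nu\in M^1(\Pi_q)$ is the Markov chain on $\Pi_q$ which starts at $0$ and has the transition kernel $r\mapsto\int\delta_r*_\mu\delta_s\,d\nu(s)$.
\end{definition}

For $p\ge2q$, the process $(\phi_p(Z_n^p))_{n\ge0}$ is such a walk with $\mu=pd/2$; see Section 3 of \cite{R}. For general $\mu$ there is no underlying sum of independent matrices. The main results of \cite{RV}, Theorems 5.1 and 5.7 there, extend the two laws to all real indices. They are contained in Theorems \ref{LLN} and \ref{SLLN} below.

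The proofs in \cite{RV} use that the matrix Bessel functions $J_\mu$ are the characters of $*_\mu$. Three estimates comparing $J_\mu$ with the exponential function are derived from an integral representation and from the expansion in zonal polynomials. The weak law then follows from a continuity theorem for Laplace transforms, and the strong law from separate bounds for the two tails. We work with (\ref{convo}) directly. It exhibits $(S_n^\mu)^2$ as a sum of i.i.d.~matrices plus a martingale. The variance of this martingale is controlled by $\int\|v\|^2d\beta_\mu(v)$, which we bound by the substitution $v\mapsto\sqrt2\,v$. Both laws then follow from their classical counterparts.

The splitting (\ref{scalar}) is well known on $\b R^p$. Kabluchko and Marynych \cite{KM} use it, together with martingale methods, for a functional weak law and for central limit theorems. Bignamini, Casini and Martinelli \cite{BCM} combine moment bounds for the cross terms with the Borel--Cantelli lemma to get almost sure statements. For $q=1$, $\b F=\b R$ and integer $p$, the idea of our proof is therefore already present in these papers. Grundmann \cite{G} proves central limit theorems for real matrices by the method of moments. For real indices, the closest work is that of Voit \cite{V}. He compares $*_\mu$ with the operation $(r,s)\mapsto\sqrt{r^2+s^2}$ and uses the symmetry of $\beta_\mu$ to compute $E\|S_n^\mu\|^2$, as we do. His comparison relies on Lemma 3.1 of \cite{RV} and adds up the errors of the single steps in absolute value, so that it reaches the weak law only when $n/\mu\to0$. What we add is the dilation estimate, which replaces all asymptotic analysis, and its combination with the orthogonality of these errors for every rank and every large real index.

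The paper is organized as follows. Section 2 sets up the decomposition, Section 3 contains the two estimates, and Section 4 the laws of large numbers. These three sections form the complete proof. The other two are supplements which are not needed for it. In Section 5 we lower the growth of the indices to $\mu_k/\ln k\to\infty$ and derive a large deviation principle for all $q$. In Section 6 we recover the uniform estimate for $J_\mu$ in Theorem 3.6 of \cite{RV}.

\section{Bessel random walks on matrix cones}

The space $M_q$ is a Euclidean space of real dimension
$$N:=dq^2$$
with the scalar product $\langle x,y\rangle=\mathfrak R\tr(x^*y)$. Its norm satisfies $\|x^*\|=\|x\|$ and $\|xy\|\le\|x\|\,\|y\|$. We denote the subspace of Hermitian matrices by $H_q$, and note that $\|x\|^2=\tr x^2$ for $x\in H_q$.

Fix $\mu$ and $\nu$. As usual for random walks on hypergroups (see \cite{K}, \cite{BH}), we realize the walk by means of auxiliary random variables. Let $Y_1,V_1,Y_2,V_2,\ldots$ be independent, where the $Y_j$ have law $\nu$ and the $V_j$ have law $\beta_\mu$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by the first $j$ pairs. Define $S_j\in\Pi_q$ by $S_0:=0$ and
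\begin{equation}\label{recursion}
S_j^2=S_{j-1}^2+Y_j^2+B_j,\qquad B_j:=Y_jV_jS_{j-1}+S_{j-1}V_j^*Y_j .
\end{equation}
This makes sense because, for $r,s\in\Pi_q$ and $v\in D_q$,
$$r^2+s^2+svr+rv^*s=(r+v^*s)^*(r+v^*s)+s(I-vv^*)s\in\Pi_q .$$
By (\ref{convo}), $(S_n)_{n\ge0}$ is a Bessel random walk with index $\mu$ and law $\nu$. Summation of (\ref{recursion}) gives
\begin{equation}\label{decomp}
S_n^2=A_n+R_n,\qquad A_n:=\sum_{j=1}^nY_j^2,\qquad R_n:=\sum_{j=1}^nB_j .
\end{equation}
The law of $A_n$ does not depend on $\mu$.

All almost sure statements below come from the Borel--Cantelli lemma. They depend only on the laws of the single variables $S_{n_k}^{\mu_k}$, and so they hold however these variables are realized on a common probability space.

\section{Estimates for large indices}

From now on, $V$ denotes a random matrix with law $\beta_\mu$. As $V$ and $-V$ have the same law, $EV=0$.

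\begin{lemma}\label{dilation}
For $\mu>\rho$,
$$E\bigl(e^{(\mu-\rho)\|V\|^2/2}\bigr)\le2^{N/2}\qquad\text{and}\qquad E\|V\|^2\le\frac N{\mu-\rho}.$$
\end{lemma}

\begin{proof}
For $0\le t<1$ we have $1-t\le(1-t/2)^2\le(1-t/2)\,e^{-t/2}$. Taking the product over the eigenvalues of $vv^*$, we get
$$e^{\|v\|^2/2}\,\Delta(I-vv^*)\le\Delta(I-vv^*/2)\qquad(v\in D_q).$$
We raise this to the power $\mu-\rho$, integrate over $D_q$ and substitute $v=\sqrt2\,w$. Since $D_q/\sqrt2\subset D_q$, this yields
$$\kappa_\mu\,E\bigl(e^{(\mu-\rho)\|V\|^2/2}\bigr)\le2^{N/2}\int_{D_q/\sqrt2}\Delta(I-ww^*)^{\mu-\rho}\,dw\le2^{N/2}\kappa_\mu .$$
The second claim follows from the first by Jensen's inequality.
\end{proof}

\begin{proposition}\label{L2}
Let $\mu>\rho$ and $m:=\int\|s\|^2\,d\nu(s)<\infty$. Then for all $n\in\b N$,
$$E\|R_n\|^2\le\frac{2Nm^2}{\mu-\rho}\,n^2 .$$
\end{proposition}

\begin{proof}
Suppose that $E\|S_{j-1}\|^2=(j-1)m$, which is true for $j=1$. We have $\|B_j\|\le2\|Y_j\|\,\|V_j\|\,\|S_{j-1}\|$ with three independent factors, and hence
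\begin{equation}\label{increment}
E\|B_j\|^2\le4(j-1)\,m^2\,E\|V\|^2 .
\end{equation}
Moreover $E(B_j\,|\,\mathcal F_{j-1})=0$, because $V_j$ is centered and independent of $(\mathcal F_{j-1},Y_j)$. Taking traces and expectations in (\ref{recursion}), we find $E\|S_j\|^2=jm$. By induction, all $B_j$ are martingale differences satisfying (\ref{increment}). In particular they are orthogonal in $L^2$, and
$$E\|R_n\|^2=\sum_{j=1}^nE\|B_j\|^2\le2n^2m^2\,E\|V\|^2 .$$
Now apply Lemma \ref{dilation}.
\end{proof}

By (\ref{decomp}) and Chebyshev's inequality, we conclude that for $\epsilon>0$,
\begin{equation}\label{key}
P\Bigl(\Bigl\|\frac{(S_n^\mu)^2}n-\sigma^2(\nu)\Bigr\|\ge2\epsilon\Bigr)\le
P\Bigl(\Bigl\|\frac{A_n}n-\sigma^2(\nu)\Bigr\|\ge\epsilon\Bigr)+\frac{2Nm^2}{\epsilon^2(\mu-\rho)} .
\end{equation}

\section{Laws of large numbers}

Let $(\mu_k)\subset\,]\rho-1,\infty[$ be a sequence of indices and $(n_k)\subset\b N$ a sequence of times. In each of the following results $\mu_k\to\infty$, so we may discard finitely many $k$ and assume that $\mu_k>2\rho$. As the square root is continuous on $\Pi_q$, it is enough to prove the convergence of the squares.

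\begin{theorem}\label{LLN}
Let $\nu\in M^1(\Pi_q)$ have a finite second moment. If $\mu_k\to\infty$ and $n_k\to\infty$, then
$$S_{n_k}^{\mu_k}/\sqrt{n_k}\to\sqrt{\sigma^2(\nu)}\qquad\text{in probability.}$$
\end{theorem}

\begin{proof}
The matrices $Y_j^2$ are i.i.d.~and integrable with mean $\sigma^2(\nu)$. So the first term on the right of (\ref{key}) tends to $0$ by the classical weak law, and the second because $\mu_k\to\infty$.
\end{proof}

\begin{theorem}\label{SLLN}
Let $\nu\in M^1(\Pi_q)$ have compact support. If $\sum_k1/\mu_k<\infty$ and $n_k/\ln k\to\infty$, then
$$S_{n_k}^{\mu_k}/\sqrt{n_k}\to\sqrt{\sigma^2(\nu)}\qquad\text{almost surely.}$$
\end{theorem}

\begin{proof}
Choose $K>0$ with $\|s\|\le K$ on the support of $\nu$. Hoeffding's inequality \cite{H} states that the average of $n$ i.i.d.~variables with values in $[-c,c]$ differs from its mean by at least $t$ with probability at most $2e^{-nt^2/(2c^2)}$. We apply it, with $c=K^2$ and $t=\epsilon/\sqrt N$, to the coordinates of the $Y_j^2$ in an orthonormal basis of $H_q$. There are at most $N$ of them, so
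\begin{equation}\label{hoeffding}
P\bigl(\|A_n/n-\sigma^2(\nu)\|\ge\epsilon\bigr)\le2N\exp\Bigl(-\frac{n\epsilon^2}{2NK^4}\Bigr).
\end{equation}
For $n=n_k$ this is $O(k^{-2})$. Hence both terms on the right of (\ref{key}) are summable in $k$ for each $\epsilon>0$, and the Borel--Cantelli lemma applies.
\end{proof}

Theorem 5.1 of \cite{RV} is the case $n_k=k$ of Theorem \ref{LLN}. Theorem 5.7 of \cite{RV} assumes (\ref{RVcond}) with $\mu_k$ in place of $p_k$. The first and third of these conditions imply the hypotheses of Theorem \ref{SLLN}, and the second is not needed. Theorems \ref{LLN-group} and \ref{SLLN-group} follow by taking $\mu_k=p_kd/2$.

\begin{remarks}
\begin{enumerate}
\item[\rm(1)] For Theorems \ref{LLN-group} and \ref{SLLN-group} one can even avoid formula (\ref{convo}). If $X_j$ are the steps of $Z_n=Z_n^p$, then
$$Z_n^*Z_n=\sum_{j=1}^nX_j^*X_j+\sum_{j=1}^n(X_j^*Z_{j-1}+Z_{j-1}^*X_j).$$
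By invariance, $EX_j=0$ and $E(X_jX_j^*)=(m/p)I_p$. So the second sum has orthogonal terms, $E\|X_j^*Z_{j-1}\|^2=(j-1)m^2/p$, and (\ref{key}) holds with the last term $2m^2/(\epsilon^2p)$.
\item[\rm(2)] For $n_k=k$, compact support in Theorem \ref{SLLN} can be replaced by $\int\|s\|^4\,d\nu(s)<\infty$. Indeed, by the theorem of Hsu and Robbins \cite{HR}, the averages of i.i.d.~variables with finite variance have summable probabilities of deviating from the mean by $\epsilon$. This takes the place of (\ref{hoeffding}). The method of \cite{RV} needs square-exponential moments; see Remark 5.9(1) there.
\end{enumerate}
\end{remarks}

\section{Exponential estimates and a large deviation principle}

So far we have used only the second inequality of Lemma \ref{dilation}. The first one gives exponential bounds for $R_n$, by the usual argument for Azuma's inequality \cite{A} combined with a stopping time.

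\begin{lemma}\label{subgauss}
For $\mu>\rho$ and $a\in M_q$, we have $E\,e^{\langle V,a\rangle}\le e^{N\|a\|^2/(\mu-\rho)}$.
\end{lemma}

\begin{proof}
Put $Q:=(\mu-\rho)\|V\|^2/(2N)$. By Lemma \ref{dilation} and Jensen's inequality, $Ee^Q\le\sqrt2<2$. Hence $EQ^l\le l!$ for all $l\ge0$. The odd moments of $\langle V,a\rangle$ vanish and $(2l)!\ge2^l(l!)^2$, so
$$E\,e^{\langle V,a\rangle}\le\sum_{l\ge0}\Bigl(\frac{2N\|a\|^2}{\mu-\rho}\Bigr)^l\frac{l!}{(2l)!}
\le\sum_{l\ge0}\frac1{l!}\Bigl(\frac{N\|a\|^2}{\mu-\rho}\Bigr)^l.\eqno\qedhere$$
\end{proof}

\begin{proposition}\label{tail}
Let $\mu>\rho$ and $K>0$, and suppose that $\|s\|\le K$ on the support of $\nu$. Then for all $n\in\b N$ and $\epsilon>0$,
$$P(\|R_n\|\ge\epsilon n)\le2N\exp\Bigl(-\frac{(\mu-\rho)\,\epsilon^2}{16N^2K^2(K^2+\sqrt q\,\epsilon)}\Bigr).$$
\end{proposition}

\begin{proof}
Let $\tau$ be the first $j\le n$ with $\|R_j\|\ge\epsilon n$, and put $\tau:=n$ if there is none. The event $\{j\le\tau\}$ belongs to $\mathcal F_{j-1}$, and on it
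$$\|S_{j-1}\|^2=\tr A_{j-1}+\tr R_{j-1}\le n(K^2+\sqrt q\,\epsilon).$$
Let $b\in H_q$ be a unit vector and $t>0$. Since $\langle b,B_j\rangle=2\langle V_j,Y_jbS_{j-1}\rangle$, Lemma \ref{subgauss} gives
$$E\bigl(e^{t\langle b,B_j\rangle1_{\{j\le\tau\}}}\,\big|\,\mathcal F_{j-1},Y_j\bigr)\le e^{Lnt^2}
\quad\text{with}\quad L:=\frac{4NK^2(K^2+\sqrt q\,\epsilon)}{\mu-\rho}.$$
By iteration, $E\,e^{t\langle b,R_\tau\rangle}\le e^{Ln^2t^2}$. Markov's inequality with $t=\epsilon/(2Ln\sqrt N)$ shows that
$$P\bigl(\langle b,R_\tau\rangle\ge\epsilon n/\sqrt N\bigr)\le e^{-\epsilon^2/(4NL)}.$$
If $\|R_n\|\ge\epsilon n$, then $\|R_\tau\|\ge\epsilon n$. In that case the event just estimated occurs for one of the at most $2N$ vectors $\pm b_i$, where $(b_i)$ is an orthonormal basis of $H_q$.
\end{proof}

\begin{theorem}\label{LDP}
Let $\nu\in M^1(\Pi_q)$ have compact support.
\begin{enumerate}
\item[\rm(1)] If $\sum_ke^{-c\min(n_k,\mu_k)}<\infty$ for all $c>0$, then $S_{n_k}^{\mu_k}/\sqrt{n_k}\to\sqrt{\sigma^2(\nu)}$ almost surely. In particular, this holds if $\min(n_k,\mu_k)/\ln k\to\infty$.
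\item[\rm(2)] If $n_k\to\infty$ and $\mu_k/n_k\to\infty$, then $(S_{n_k}^{\mu_k})^2/n_k$ satisfies the large deviation principle on $H_q$ with speed $n_k$ and the good rate function
$$\Lambda^*(x):=\sup_{y\in H_q}\Bigl(\langle x,y\rangle-\ln\int_{\Pi_q}e^{\langle y,s^2\rangle}\,d\nu(s)\Bigr).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from (\ref{decomp}), (\ref{hoeffding}), Proposition \ref{tail} and the Borel--Cantelli lemma.

For part (2), Cram\'er's theorem \cite[Theorem 2.2.30]{DZ} gives the stated principle for the averages $A_{n_k}/n_k$ of the bounded i.i.d.~matrices $Y_j^2$. By Proposition \ref{tail} with $\mu=\mu_k$,
$$\frac1{n_k}\ln P\bigl(\|R_{n_k}\|/n_k\ge\epsilon\bigr)\to-\infty\qquad\text{for all }\epsilon>0.$$
This says that $A_{n_k}/n_k$ and $(S_{n_k}^{\mu_k})^2/n_k$ are exponentially equivalent. A large deviation principle with a good rate function passes to every exponentially equivalent sequence \cite[Theorem 4.2.13]{DZ}.
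\end{proof}

In Section 6 of \cite{RV}, the principle in (2) is obtained for $q=1$ and $\b F=\b R$, under the condition that $\mu_k$ grows faster than $e^{an_k}$ for every $a>0$.

\section{Bessel functions of large indices}

Although Bessel functions played no role above, Lemma \ref{dilation} also gives quick access to their asymptotics. We need two standard facts on the Bessel function $J_\mu$ of the cone $\Pi_q$. First, its defining ${}_0F_1$-series (see \cite{FK}) begins with
\begin{equation}\label{series}
J_\mu(y)=1-\frac{\tr y}\mu+O(\|y\|^2)\qquad(y\to0).
\end{equation}
Second, by Eq.~(3.12) of \cite{R} and the symmetry of $V$,
\begin{equation}\label{intrep}
J_\mu(x^*x)=E\cos\bigl(2\langle V,x\rangle\bigr)\qquad(x\in M_q,\ \mu>\rho-1).
\end{equation}
The following is Theorem 3.6 of \cite{RV}.

\begin{theorem}\label{bessel}
There is a constant $C$, depending only on $q$ and $d$, such that
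$$\bigl|J_\mu(\mu y)-e^{-\tr y}\bigr|\le\frac C\mu\,\min\bigl(1,(\tr y)^2\bigr)\qquad(\mu>2\rho,\ y\in\Pi_q).$$
\end{theorem}

We derive it from a differential equation for the characteristic function (\ref{intrep}). This is Tikhomirov's form \cite{T} of Stein's method; for related uses of Stein's method on the unitary groups see \cite{CM}. The equation comes from an integration by parts.

\begin{lemma}\label{parts}
Let $\mu>\rho+1$ and $a\in M_q$ with $\|a\|=1$. Put $\xi:=\langle V,a\rangle$, $T:=\|V^*a\|^2$ and $\gamma:=2\mu-dq$. Then for all $g\in C^1(\b R)$,
$$\gamma\,E\bigl(\xi g(\xi)\bigr)=E\bigl((1-T)\,g'(\xi)\bigr).$$
\end{lemma}

\begin{proof}
Consider the vector field $F(v):=(I-vv^*)a$ on $M_q$. Its derivative is $h\mapsto-hv^*a-vh^*a$. We compute the trace in the orthonormal basis $(le_{ij})$, where the $e_{ij}$ are the matrix units and $l$ runs through the standard real basis of $\b F$. The map $h\mapsto hv^*a$ has trace $dq\langle v,a\rangle$. Since $\sum_l\bar lz\bar l=(2-d)\bar z$ for $z\in\b F$, the map $h\mapsto vh^*a$ has trace
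$$\sum_{i,j,l}\mathfrak R(\bar l\,v_{ij}\,\bar l\,a_{ij})=(2-d)\langle v,a\rangle .$$
Thus $\dv F=-(dq+2-d)\langle v,a\rangle$.

Let $w$ be the density (\ref{beta}), extended by $0$. The polynomial $\Delta(I-vv^*)$ vanishes on the boundary of $D_q$ and $\mu-\rho>1$, so $w$ is a $C^1$-function with compact support. On $D_q$, the derivative of $\ln\Delta(I-vv^*)$ in the direction $h$ is $-2\,\mathfrak R\tr((I-vv^*)^{-1}hv^*)$. For $h=F(v)$ this equals $-2\langle v,a\rangle$. Therefore
$$\dv(wF)=-\bigl(dq+2-d+2(\mu-\rho)\bigr)\langle v,a\rangle\,w=-\gamma\,\langle v,a\rangle\,w .$$
The lemma now follows from $\int\dv\bigl(g(\langle v,a\rangle)\,wF\bigr)\,dv=0$ and $\langle a,F(v)\rangle=1-\|v^*a\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bessel}]
Write $y=t^2a^*a$ with $\|a\|=1$ and $t=\sqrt{\tr y}$. We fix $a$ and regard $t\ge0$ as a variable. Note that $\mu>2\rho$ implies $\mu>\rho+1$, $\gamma>\mu$ and $\mu-\rho>\mu/2$. By (\ref{intrep}),
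$$f(t):=J_\mu(\mu t^2a^*a)=E\cos(2t\sqrt\mu\,\xi).$$
Comparison with (\ref{series}) shows that $E\xi^2=1/(2\mu)$. Lemma \ref{parts} with $g(x)=x$ then gives $E(1-T)=\gamma/(2\mu)$. With $g(x)=\sin(2t\sqrt\mu\,x)$ it gives
$$f'(t)=-\frac{4\mu t}\gamma\,E\bigl((1-T)\cos(2t\sqrt\mu\,\xi)\bigr)=-2tf(t)-2t\,\eta(t),$$
where
$$\eta(t):=\frac{2\mu}\gamma\Cov(T,W),\qquad W:=1-\cos(2t\sqrt\mu\,\xi).$$
We have $0\le T\le\|V\|^2$ and $0\le W\le2\min(1,\mu t^2\|V\|^2)$. Lemma \ref{dilation} yields $E\|V\|^2\le2N/\mu$ and, since $x^2\le2e^x$ for $x\ge0$, also $E\|V\|^4\le32\cdot2^{N/2}/\mu^2$. Hence
$$|\eta(t)|\le2\max\bigl(E(TW),\,ET\cdot EW\bigr)\le4\min\bigl(E\|V\|^2,\ \mu t^2E\|V\|^4\bigr)\le\frac C\mu\min(1,t^2).$$
Solving the differential equation with $f(0)=1$, we obtain
\begin{align*}
|f(t)-e^{-t^2}|&=\Bigl|\int_0^t2s\,e^{s^2-t^2}\eta(s)\,ds\Bigr|\\
&\le\frac C\mu\min(1,t^2)\,(1-e^{-t^2})\le\frac C\mu\min(1,t^4),
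\end{align*}
which is the assertion.
\end{proof}

\begin{thebibliography}{BCM}

\bibitem[A]{A} K. Azuma, Weighted sums of certain dependent random variables. \emph{T\^ohoku Math. J.} 19 (1967), 357--367.

\bibitem[BCM]{BCM} D.A. Bignamini, E.G. Casini, A. Martinelli, Asymptotic behaviour for isotropic Pearson random walks. Preprint (2026), arXiv:2609.05195.

\bibitem[BH]{BH} W.R. Bloom, H. Heyer, \emph{Harmonic Analysis of Probability Measures on Hypergroups.} De Gruyter, Berlin 1995.

\bibitem[CM]{CM} S. Chatterjee, E. Meckes, Multivariate normal approximation using exchangeable pairs. \emph{ALEA} 4 (2008), 257--283.

\bibitem[DZ]{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications.} 2nd edition, Springer, New York 1998.

\bibitem[FK]{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones.} Clarendon Press, Oxford 1994.

\bibitem[G]{G} W. Grundmann, Limit theorems for radial random walks on Euclidean spaces of high dimensions. \emph{J. Aust. Math. Soc.} 97 (2014); arXiv:1210.7090.

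\bibitem[H]{H} W. Hoeffding, Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem[HR]{HR} P.L. Hsu, H. Robbins, Complete convergence and the law of large numbers. \emph{Proc. Nat. Acad. Sci. USA} 33 (1947), 25--31.

\bibitem[KM]{KM} Z. Kabluchko, A. Marynych, Random walks in the high-dimensional limit I: The Wiener spiral. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024); arXiv:2211.08538.

\bibitem[K]{K} J.F.C. Kingman, Random walks with spherical symmetry. \emph{Acta Math.} 109 (1963), 11--53.

\bibitem[R]{R} M. R\"osler, Bessel convolutions on matrix cones. \emph{Compos. Math.} 143 (2007), 749--779.

\bibitem[RV]{RV} M. R\"osler, M. Voit, Limit theorems for radial random walks on $p\times q$-matrices as $p$ tends to infinity. \emph{Math. Nachr.} 284 (2011), 87--104; arXiv:math/0703520.

\bibitem[T]{T} A.N. Tikhomirov, On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980), 790--809.

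\bibitem[V]{V} M. Voit, Central limit theorems for radial random walks on $p\times q$ matrices for $p\to\infty$. \emph{Adv. Pure Appl. Math.} 3 (2012), 231--246; arXiv:1201.3816.

\end{thebibliography}

\end{document}
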